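# A short proof of Ueyama's theorem on cluster tilting modules, with two corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueyama's theorem relates cluster tilting modules over an AS-Gorenstein algebra to regular algebras with the same noncommutative projective scheme. We give a short proof that uses injective resolutions and the right exactness of top local cohomology in place of ampleness and Serre duality. We also show that two clauses of the theorem are false as printed, and we determine exactly when each of them holds.

## 1. Statements

### Notation

We work over a field $k$. Modules are graded right modules unless stated otherwise. The groups $\operatorname{Hom}$ and $\operatorname{Ext}$ include all degrees, $D$ is the graded $k$-dual, and $M(n)_i=M_{n+i}$. A *finite* module is a finitely generated one, and a *noetherian* algebra is noetherian on both sides.

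The category $\operatorname{add}X$ consists of the summands of finite sums of shifts of $X$. The category $\operatorname{tails}\Lambda$ is that of finite $\Lambda$-modules modulo finite-dimensional ones. A module is *basic* if its indecomposable summands are pairwise non-isomorphic up to shift.

The *torsion* submodule $\Gamma M$ is the sum of the finite-dimensional submodules of $M$. We write $H^i=R^i\Gamma$ for local cohomology, $H^i_{\rm op}$ for its version on left modules, and $\operatorname{depth}M=\inf\{i:H^i(M)\ne0\}$.

A noetherian connected graded algebra $A$ is *AS-Gorenstein* of dimension $d$ and parameter $\ell$ if, on both sides, $A$ has injective dimension $d$ and $\operatorname{Ext}^i(k,A)$ is $k(\ell)$ for $i=d$ and $0$ otherwise. We use two standard facts about such algebras [Y, Mo].

* **(G1)** $H^i(A)=H^i_{\rm op}(A)=0$ for $i\ne d$, and $H^d(A)\cong H^d_{\rm op}(A)\cong D\omega$ as bimodules. Here $\omega=A_\nu(-\ell)$, and $\nu$ is the Nakayama automorphism.
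* **(G2)** A finite module $M$ has depth at least $d$ if and only if $\operatorname{Ext}^{>0}_A(M,A)=0$. These modules form the category $\operatorname{CM}A$. The functor $(-)^\dagger=\operatorname{Hom}_A(-,A)$ is an exact duality between $\operatorname{CM}A$ and $\operatorname{CM}A^{\rm op}$.

For $X\in\operatorname{CM}A$, put
$$X^\perp=\{M\in\operatorname{CM}A:\operatorname{Ext}^i_A(X,M)=0\text{ for }0<i<d-1\},$$
and define ${}^\perp X$ dually. The module $X$ is *$(d-1)$-cluster tilting* if $X^\perp=\operatorname{add}X={}^\perp X$. It is *$\nu$-stable* if $X_\nu\cong X$.

Let $B$ be a locally finite $\mathbb N$-graded algebra of global dimension $d$ on both sides. Following [MM, U], we call $B$

* *ASF-regular* of dimension $d$ and parameter $p$ if $H^i(B)$ and $H^i_{\rm op}(B)$ vanish for $i\neq d$, and for $i=d$ are isomorphic to $(DB)(p)$ as left and as right $B$-modules;
* *AS-regular over $B_0$* of dimension $d$ and parameter $p$ if $\operatorname{Ext}^i_B(B_0,B)$ and $\operatorname{Ext}^i_{B^{\rm op}}(B_0,B)$ vanish for $i\ne d$, and for $i=d$ are isomorphic to $(DB_0)(p)$ as left and as right $B_0$-modules.

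### Ueyama's statement

Let $A$ be noetherian and connected graded, let $X$ be a finite $A$-module, and put $B=\operatorname{End}_A(X)$. Condition **(A)** consists of:

* (A1) $A$ is AS-Gorenstein of dimension $d\ge2$;
* (A2) $X$ is $(d-1)$-cluster tilting;
* (A3) $B_{<0}=0$;
* (A4) $\operatorname{Ext}^1_A(X,M)$ and $\operatorname{Ext}^1_A(M,X)$ are finite-dimensional for all $M\in\operatorname{CM}A$.

Condition **(B)** consists of:

* (B1) $B$ is noetherian and ASF-regular of dimension $d\ge 2$;
* (B2) $-\otimes_BX$ induces an equivalence $\operatorname{tails}B\to\operatorname{tails}A$;
* (B3) $X^\dagger\otimes_B-$ induces an equivalence $\operatorname{tails}B^{\rm op}\to\operatorname{tails}A^{\rm op}$.

Assuming the Artin–Zhang condition $\chi$ on both sides, [U, Theorem 3.10] makes three assertions.

* **(U1)** If (A) holds and $X$ is $\nu$-stable, then (B) holds.
* **(U2)** If (A) holds and $X$ is basic, then (B) holds.
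* **(U3)** If (B) holds and $A$ is a summand of $X$, then (A) holds.

We prove (U1) as stated. **Assertions (U2) and (U3) are false as stated**, as Section 6 shows. The following theorems give their sharp forms.

### Results

**Theorem 1.** *Assume (A), and let $W$ be the $B$-bimodule $\operatorname{Hom}_A(X,X\otimes_A\omega)=\operatorname{Hom}_A(X,X_\nu)(-\ell)$.*

1. *$B$ is noetherian of global dimension $d$ on both sides, and (B2) and (B3) hold.*
2. *$H^i(B)=H^i_{\rm op}(B)=0$ for $i\ne d$, and $H^d(B)\cong H^d_{\rm op}(B)\cong DW$ as bimodules.*
3. *$X_\nu\in\operatorname{add}X$.*
4. *The following are equivalent: $X$ is $\nu$-stable; $B$ is ASF-regular; $B$ is AS-regular over $B_0$. The parameter of $B$ is then $\ell$.*

**Theorem 2.** *Assume (A1)–(A3), and assume either (A4) or $\operatorname{gldim}(\operatorname{tails}A)<\infty$. Then there is a basic $\nu$-stable module $Y$ satisfying (A) with $\operatorname{add}Y=\operatorname{add}X$. Hence $\operatorname{End}_A(Y)$ satisfies (B) and is AS-regular over its degree zero part, of dimension $d$ and parameter $\ell$.*

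Thus (U2) holds after shifting the indecomposable summands of $X$. The headline result [U, Theorem 1.1 and Corollary 3.12] also holds, provided such shifts are allowed when the basic module is extracted. They cannot be avoided.

**Theorem 3.** *Suppose that $A$ is a summand of $X$, with projection $e\in B$, and that (B1) and (B2) hold. The following are equivalent:*

* *(i) (A) holds;*
* *(ii) $A$ is AS-Gorenstein;*
* *(iii) $\operatorname{Ext}^d_B(B/BeB,eB)=0$.*

Theorem 3 assumes neither $\chi$ nor (B3).

### Previous work and what is new

For orders, the correspondence between cluster tilting modules and noncommutative resolutions is due to Iyama [I]. Amiot, Iyama and Reiten proved the converse direction for bimodule Calabi–Yau algebras [AIR, Theorem 2.2].

Ueyama's argument for (U1) and (U2) uses the Artin–Zhang ampleness theorem, Cohen–Macaulay approximations, Serre duality for $\operatorname{tails}A$ and for the stable category, dualizing sheaves, and an extension of Van den Bergh's local duality theory to non-connected algebras. His argument for (U3) adds a spectral sequence and a theorem of Dong and Wu.

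He and Ye later gave a direct proof that such endomorphism rings are right noetherian [HY, Theorem 3.2]. Li, Shen and Wu [LSW] treat resolutions of AS-Gorenstein isolated singularities and their relation to cluster tilting in greater generality, by developing a Morita theory for quotient categories. I know their paper only through summaries, such as that in [CLW].

The proofs below use none of this machinery. Theorems 1 and 3 need only (G1), (G2) and elementary homological algebra. The main simplification is Step 3 of Section 3: the functor $H^d\operatorname{Hom}_A(X,-)$ is right exact, so it is determined by its value on $A$. This computes the bimodule $H^d(B)$ directly. To my knowledge this proof and the two corrections are new.

Several ingredients are known ideas, and we reprove them. Lemma 5(a) is essentially [MU, Lemma 3.17]. Lemma 5(c) adapts Müller's argument on dominant dimension [Mü]. Step 1 is a form of the argument of He and Ye, and the syzygy arguments go back to Auslander and Iyama. A regrading related to Theorem 2 appears in [IKU, Theorem 4.7].

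## 2. Two lemmas on an idempotent

We first recall three elementary facts about a right noetherian, locally finite, $\mathbb N$-graded algebra $\Lambda$.

**(T1)** *Essential extensions of torsion modules are torsion.* Indeed, if $M$ is finite and $\Gamma M$ is essential, then $M_{\ge n}\cap\Gamma M=0$ for large $n$, so $M_{\ge n}=0$. Consequently, torsion modules are $\Gamma$-acyclic, and every injective is the direct sum of a torsion injective and a torsion-free injective.

**(T2)** *We have $\operatorname{depth}M\ge n$ if and only if there is an exact sequence $0\to M\to J^0\to\dots\to J^{n-1}$ with all $J^i$ torsion-free and injective.* One can use the minimal injective resolution: if $J^i$ is its first term with nonzero torsion, then $H^i(M)\neq0$, because the cycles are essential in $J^i$.

**(T3)** Suppose that $\operatorname{injdim}\Lambda\le d\le\operatorname{depth}\Lambda$, and let $J^\bullet$ be the minimal injective resolution of $\Lambda$. Then $\Gamma J^\bullet$ is concentrated in position $d$. So $H^d(\Lambda)=\Gamma J^d$ is injective, and for torsion $T$ we have
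$$\operatorname{Ext}^i_\Lambda(T,\Lambda)=0\quad(i\ne d),\qquad \operatorname{Ext}^d_\Lambda(T,\Lambda)=\operatorname{Hom}_\Lambda(T,H^d(\Lambda)).$$
The left $\Lambda$-actions here are obtained by lifting left multiplications to $J^\bullet$.

Now let $B$ be any graded algebra and $e\in B_0$ an idempotent. Put
$$A=eBe,\qquad X=Be,\qquad \bar B=B/BeB,\qquad F=\operatorname{Hom}_A(X,-).$$
Then
$$\operatorname{Hom}_B(N,FM)=\operatorname{Hom}_A(Ne,M),\qquad (FM)e=M.$$
Since $N\mapsto Ne$ is exact, $F$ preserves injectives. No nonzero submodule of $FM$ is killed by $e$. The kernel of the unit $N\to F(Ne)$ is killed by $e$.

**Lemma 4.** *Let $J$ be an injective $B$-module with no nonzero submodule killed by $e$. Then $Je$ is injective, and the unit $J\to F(Je)$ is an isomorphism.*

*Proof.* Let $I$ be the injective hull of $Je$. The map $J\to F(Je)\subseteq FI$ is injective, so $FI=J\oplus C$ for some $C$. Then $I=Je\oplus Ce$, which forces $Ce=0$ and hence $C=0$. ∎

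**Lemma 5.** *Suppose that $B$ is right noetherian, locally finite and $\mathbb N$-graded, and that $\dim_k\bar B<\infty$.*

* *(a) The functor $N\mapsto Ne=N\otimes_BX$ induces an equivalence $\operatorname{tails}B\to\operatorname{tails}A$.*
* *(b) $\Gamma F=F\Gamma$. The functors $F$ and $(-)e$ are inverse equivalences between the torsion-free injectives over $A$ and those over $B$.*
* *(c) Let $d\ge2$. A $B$-module $N$ has depth at least $d$ if and only if $N\cong FM$, where $\operatorname{depth}M\ge d$ and $\operatorname{Ext}^i_A(X,M)=0$ for $0<i<d-1$.*

*Proof.* If $N$ is finite, then $Ne$ is a noetherian $A$-module, since $UBe=U$ for each submodule $U\subseteq Ne$. In particular $A$ is right noetherian and $X$ is finite. So $F$ preserves finite-dimensional modules.

(a) For finite $N$, the kernel of $N\to F(Ne)$ is a finite $\bar B$-module and so is finite-dimensional. Hence $N$ is finite-dimensional if and only if $Ne$ is. By exactness, a map $f$ becomes invertible in $\operatorname{tails}B$ if and only if $fe$ becomes invertible in $\operatorname{tails}A$.

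The functor $L=-\otimes_AeB$ preserves finite modules and satisfies $(LM)e=M$. Therefore both $L$ and $(-)e$ descend to the quotient categories, and the multiplication map $L(Ne)\to N$ becomes invertible there.

(b) For homogeneous $f\in FM$ we have $fBe=f(X)$ and $fB\subseteq F(f(X))$. So $fB$ is finite-dimensional if and only if $f(X)$ is. This proves $\Gamma F=F\Gamma$. In particular, $FM$ is torsion-free if and only if $M$ is. Modules killed by $e$ are torsion, so Lemma 4 gives the second statement.

(c) Suppose $\operatorname{depth}N\ge d$, and take $0\to N\to J^0\to\dots\to J^{d-1}$ as in (T2). By (b),
$$0\to Ne\to J^0e\to\dots\to J^{d-1}e$$
begins an injective resolution of $Ne$ with torsion-free terms, and $F(J^ie)=J^i$. Thus $\operatorname{depth}Ne\geq d$. Applying $F$ and taking cohomology gives $F(Ne)=N$ and the required vanishing of Ext.

Conversely, take a sequence as in (T2) for $M$ and apply $F$. It stays exact by the vanishing of Ext, so $\operatorname{depth}FM\ge d$ by (b). ∎

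## 3. Proof of Theorem 1

We have $A\in X^\perp=\operatorname{add}X$. By the Krull–Schmidt theorem, after shifting $X$ we may assume that $A$ is a summand of $X$. Let $e\in B$ be the projection onto it. Then
$$eBe=A,\qquad Be=X,\qquad FA=eB=X^\dagger,\qquad FX=B,$$
and $B$ is locally finite and $\mathbb N$-graded.

For $M\in\operatorname{CM}A$, dualizing a free resolution of $M^\dagger$ gives an exact sequence
$$0\to M\to P^0\to P^1\to\cdots \tag{1}$$
in which the $P^i$ are finite free and all cokernels lie in $\operatorname{CM}A$.

**Step 1: $B$ is right noetherian, and (B2) holds.**

Let $K$ be a finite $A$-module. Its $d$-th syzygy $\Omega^dK$ lies in $\operatorname{CM}A$, so by (1) it is also a $d$-th syzygy of some $Z\in\operatorname{CM}A$. Since $\operatorname{Ext}_A^{>0}(X,A)=0$, dimension shifting and (A4) show that
$$\operatorname{Ext}^1_A(X,K)\cong\operatorname{Ext}_A^{d+1}(X,\Omega^dK)\cong\operatorname{Ext}_A^1(X,Z)\quad\text{is finite-dimensional.}\tag{2}$$

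For a finite $A$-module $M$, choose a surjection $P\to M$ with $P$ finite free. The module $FP$ is a finite sum of shifts of $eB$, and its image in $FM$ is $(FM)eB$. So $(FM)eB$ is a finite $B$-module, and by (2) it has finite codimension in $FM$. In particular $FM$ is finite. Taking $M=X$ gives $\dim_k\bar B<\infty$.

Let $N$ be a graded right ideal of $B$, and put $M=Ne\subseteq X$. Every $f\in N$ has image $fBe\subseteq M$, so
$$(FM)eB=NeB\subseteq N\subseteq FM.$$
Hence $N$ is finite. Thus $B$ is right noetherian, and Lemma 5(a) gives (B2).

**Step 2: $\operatorname{gldim}B\le d\le\operatorname{depth}B$.**

By Lemma 5(c), the finite $B$-modules of depth at least $d$ are exactly the $FM$ with $M\in X^\perp=\operatorname{add}X$. These are the finite projectives. In particular $\operatorname{depth}B\ge d$.

By the long exact sequence of local cohomology, the $d$-th syzygy of any finite $B$-module then has depth at least $d$. So it is projective. It follows that $\operatorname{gldim}B\le d$, that $H^{d+1}=0$, and that $H^i(B)=0$ for $i\ne d$.

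**Step 3: $H^d(B)\cong DW$.**

The functor $G=H^d\circ F$ is right exact on finite $A$-modules. To see this, let $0\to M'\to M\to M''\to0$ be exact, and let $N$ be the image of $FM$ in $FM''$. Since $H^{d+1}=0$, the sequence
$$GM'\to GM\to H^d(N)\to0$$
is exact. By (2), $FM''/N$ is finite-dimensional. As $d\ge2$, this gives $H^d(N)=GM''$.

We now apply the Eilenberg–Watts argument. Regard $m\in M$ as a map $A\to M$. The natural map
$$M\otimes_AGA\to GM,\qquad m\otimes g\mapsto G(m)(g),$$
is bijective for finite free $M$. By right exactness it is bijective for all finite $M$.

To compute $GA$, let $I^\bullet$ be the minimal injective resolution of $A$. Since $\operatorname{Ext}_A^{>0}(X,A)=0$, the complex $FI^\bullet$ is an injective resolution of $FA$. We have $\Gamma FI^\bullet=F\Gamma I^\bullet$, and by (G1) and (T3) the complex $\Gamma I^\bullet$ is $D\omega$ placed in position $d$. So, as $A$-$B$-bimodules,
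$$GA=F(D\omega)=D(X\otimes_A\omega).$$

Therefore $H^d(B)=GX\cong X\otimes_AD(X\otimes_A\omega)$. By naturality this is an isomorphism of $B$-bimodules. By tensor–Hom adjunction, the dual of the right side is $\operatorname{Hom}_A(X,X\otimes_A\omega)=W$, which is locally finite. Hence $H^d(B)\cong DW$. As $W\ne0$, we also get $\operatorname{gldim}B=d$.

**Step 4: the other side.**

By (G2), the pair $(A^{\rm op},X^\dagger)$ satisfies (A) and has endomorphism algebra $B^{\rm op}$. Apply Steps 1–3 to it. They give (B3) and the left-hand versions of the other conclusions. Since $\omega$ is invertible and $\omega^{-1}\otimes_AX^\dagger\cong(X\otimes_A\omega)^\dagger$, Step 3 becomes
$$DH^d_{\rm op}(B)\cong\operatorname{Hom}_{A^{\rm op}}(X^\dagger,\omega\otimes_AX^\dagger)\cong\operatorname{Hom}_{A^{\rm op}}((X\otimes_A\omega)^\dagger,X^\dagger)\cong W.$$
The last two isomorphisms are natural in both copies of $X$, so they are bimodule maps. This proves parts 1 and 2.

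**Step 5: parts 3 and 4.**

By (T3), the left module $DW\cong H^d_{\rm op}(B)$ is injective. By duality, a surjection from a finite free right module onto $W$ splits. So $W$ is finite projective, and $X_\nu(-\ell)=We\in\operatorname{add}X$. This proves part 3.

If $X$ is $\nu$-stable, an isomorphism $X\to X_\nu$ is a free generator of $\operatorname{Hom}_A(X,X_\nu)$ on each side. So $W\cong B(-\ell)$ on each side, and $B$ is ASF-regular of parameter $\ell$. This completes the proof of (U1).

If $B$ is ASF-regular of parameter $p$, then (T3) identifies $\operatorname{Ext}^d_B(B_0,B)$ with the top graded piece $H^d(B)_{-p}$. This is $(DB_0)(p)$ on each side, and the other Ext groups vanish. The same holds for $B^{\rm op}$. So $B$ is AS-regular over $B_0$ of parameter $p$.

Finally, suppose $B$ is AS-regular over $B_0$ of parameter $p$. The left module $DW$ is torsion and injective. So it is the injective hull of $\operatorname{Hom}_{B^{\rm op}}(B_0,DW)$, which is $(DB_0)(p)$ by (T3). This hull is $(DB)(p)$, so $W\cong B(-p)$ as right modules. Multiplying by $e$ gives $X_\nu(-\ell)\cong X(-p)$. Comparing lowest degrees gives $p=\ell$, so $X$ is $\nu$-stable. ∎

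## 4. Proof of Theorem 2

We first check that $\operatorname{gldim}(\operatorname{tails}A)=n<\infty$ implies (A4). AS-Gorenstein algebras satisfy $\chi$ [YZ]. So each Ext group between finite modules agrees in large degrees with the corresponding group in $\operatorname{tails}A$ [AZ, Corollary 7.3(2)]. For $M,N\in\operatorname{CM}A$, it follows that
$$\operatorname{Ext}^1_A(M,N)\cong\operatorname{Ext}_A^{n+1}(M,\Omega^nN)$$
vanishes in large degrees. It is also locally finite and bounded below, so it is finite-dimensional. Thus (A) holds under either hypothesis.

Let $X_1,\dots,X_r$ represent the indecomposable summands of $X$ up to isomorphism and shift, each normalized to have lowest degree $0$. By Theorem 1(3), there is a permutation $\sigma$ with $(X_i)_\nu\cong X_{\sigma i}$.

Let $m_{ij}\in\mathbb Z\cup\{\infty\}$ be the least degree of a nonzero map $X_i\to X_j$. Then $m_{\sigma i,\sigma j}=m_{ij}$. The endomorphism algebra of $\bigoplus_i X_i(s_i)$ is $\mathbb N$-graded if and only if
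$$s_j\le s_i+m_{ij}\quad\text{for all }i,j.\tag{3}$$

Choose the $s_i$ so that each $X_i(s_i)$ is a summand of $X$. Then (3) holds by (A3). Put $t_i=\max_n s_{\sigma^ni}$. Taking the maximum over $n$ in $s_{\sigma^nj}\le s_{\sigma^ni}+m_{ij}$ shows that the $t_i$ also satisfy (3).

Since $t_{\sigma i}=t_i$, the basic module $Y=\bigoplus_i X_i(t_i)$ is $\nu$-stable. It satisfies (A), because (A2) and (A4) depend only on $\operatorname{add}X$. Now apply Theorem 1. ∎

The proof also shows that a basic $X$ satisfying (A) is already $\nu$-stable if its indecomposable summands all start in the same degree. This covers the quadric example in [U].

## 5. Proof of Theorem 3

We have $\bar B\otimes_BX=\bar Be=0$, so (B2) gives $\dim_k\bar B<\infty$. Hence Lemma 5 and (T3) apply to $B$ on both sides.

**(i) ⇒ (iii).** Let $I^\bullet$ be an injective resolution of $A$. As in Step 3, $FI^\bullet$ is an injective resolution of $eB$. Moreover $\operatorname{Hom}_B(\bar B,FI^\bullet)=\operatorname{Hom}_A(\bar Be,I^\bullet)=0$.

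**(iii) ⇒ (ii).** Let $p$ be the parameter of $B$. For a finite-dimensional left or right $B$-module $T$, put $ET=\operatorname{Ext}^d(T,B)$. By (T3), the other Ext groups vanish and $ET\cong(DT)(p)$ as graded vector spaces. Dualizing a projective resolution of length $d$ twice gives $EET\cong T$. So $E$ is an exact duality, and it preserves simple modules.

Since $eB_0e=k$, there is up to shift a unique simple right module $S$ not killed by $e$, namely the top of $eB_0$. It has $Se=k$. Let $S'$ be the corresponding left module.

A simple right module $T$ killed by $e$ is a quotient of a shift of $\bar B$. So (iii) gives $eET=0$. Since $eE(ES')=eS'\ne0$, we conclude that $ES'\cong S(p)$ and $ES\cong S'(p)$. Thus, in both directions, $E$ sends simples killed by $e$ to simples killed by $e$. The situation is now left–right symmetric.

Let $J^\bullet$ be the minimal injective resolution of $eB$. For each simple $T$ killed by $e$ and each $i$,
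$$\operatorname{Hom}_B(T,J^i)=\operatorname{Ext}^i_B(T,eB)=0.$$
Every nonzero $\bar B$-module has a simple submodule, so Lemma 4 applies to each $J^i$. Hence $J^\bullet e$ is an injective resolution of $A$ of length at most $d$, and $F(J^\bullet e)=J^\bullet$. Adjunction gives
$$\operatorname{Ext}^i_A(k,A)=\operatorname{Ext}^i_B(S,eB).$$
This is $eS'(p)=k(p)$ for $i=d$ and $0$ otherwise. The same argument works on the left, so $A$ is AS-Gorenstein.

**(ii) ⇒ (i).** Condition (A3) is part of (B1). Let $J^\bullet$ now be the minimal injective resolution of $B$. By (T1), (T3) and Lemma 5(b), each $J^ie$ is the sum of a torsion-free injective and a torsion module, and the torsion part is zero for $i\neq d$. So $J^\bullet e$ is a $\Gamma$-acyclic resolution of $X$, and $H^i(X)=0$ for $i\ne d$. As $A$ is a summand of $X$, its dimension is $d$. This is (A1).

Lemma 5(c), applied to $B=FX$, gives $\operatorname{add}X\subseteq X^\perp$.

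Let $M\in\operatorname{CM}A$, and choose $P^\bullet$ as in (1). Then $FP^\bullet$ is a complex of finite projective $B$-modules with cohomology $\operatorname{Ext}_A^\bullet(X,M)$. Since $(FP^\bullet)e=P^\bullet$, the group $\operatorname{Ext}^1_A(X,M)$ is a finite $\bar B$-module. So it is finite-dimensional.

If moreover $M\in X^\perp$, then
$$0\to FM\to FP^0\to\dots\to FP^{d-1}$$
is exact. So $FM$ is a $d$-th syzygy, hence projective, and $M=(FM)e\in\operatorname{add}X$.

This proves one half of each of (A2) and (A4). The same argument for $(A^{\rm op},X^\dagger)$, whose endomorphism algebra is $B^{\rm op}$, proves the other halves by (G2). ∎

## 6. The corrections are necessary

Take $k=\mathbb C$. Both examples use the following consequence of commutative local duality. Suppose $\Lambda$ is finite free over a central polynomial ring $R$ in two variables whose degrees sum to $c$. Then the left and right local cohomology of $\Lambda$ can be computed over $R$. It vanishes for $i\ne2$, and
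$$DH^2(\Lambda)\cong DH^2_{\rm op}(\Lambda)\cong\operatorname{Hom}_R(\Lambda,R)(-c)\quad\text{as bimodules.}\tag{4}$$

### A counterexample to (U3)

Let the group $G$ of cube roots of unity act on $X=k[x,y]$ by scaling both variables, and let $A=X^G$. The algebra $A$ is commutative and noetherian, so it satisfies $\chi$. It is a summand of $X$. It is not Gorenstein, since $A/(x^3,y^3)$ has basis $1,x^2y,xy^2$ and a two-dimensional socle.

By Auslander's theorem [LW, Theorem 5.15], $B=\operatorname{End}_A(X)$ is the skew group algebra $k[x,y]*G$, with $G$ in degree $0$. It is noetherian of global dimension $2$.

The algebra $B$ is free over the central subring $R=k[x^3,y^3]$, with basis $x^ay^bg$ for $0\le a,b\le2$ and $g\in G$. Let $\lambda\colon B\to R$ take the coefficient of $x^2y^2\cdot1$. Under the form $(b,b')\mapsto\lambda(bb')$, the element $x^ay^bg$ pairs to a nonzero scalar with $x^{2-a}y^{2-b}g^{-1}$, and to zero with the other basis elements. So $\operatorname{Hom}_R(B,R)\cong B(4)$ on each side. By (4), condition (B1) holds with parameter $2$.

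Index the primitive idempotents of $kG$ by $j\in\mathbb Z/3$, so that $e_0=e$ and $e_jm=me_{j+\deg m}$ for monomials $m$. If $\deg m\ge2$, factor $m=m'm''$ with $\deg m'\equiv-j \pmod 3$. Then $e_jm=m'em''$. Hence $B_{\ge2}\subseteq BeB$, and Lemma 5(a) gives (B2) and (B3).

Thus (B) holds and (A1) fails. The gap is in [U, Lemma 3.9], whose proof treats $DH^d(B)\cong B(-\ell)$ as an isomorphism of bimodules. When it is one, condition (iii) of Theorem 3 is automatic.

### A counterexample to (U2)

Let
$$A=k\langle u,v\rangle[z]/(u^2-z^2,\ v^2-z^2),$$
with $z$ central and all generators of degree $1$. Substitute $u=x_1+x_2$, $v=x_1-x_2$ and $z=\sqrt{-1}\,x_3$. Then $A$ becomes the skew quadric $x_1^2+x_2^2+x_3^2=0$, where $x_1x_2=-x_2x_1$ and $x_3$ is central. It is AS-Gorenstein of dimension $2$.

By [HU, Theorems 1.3 and 1.4], $\operatorname{tails}A$ has finite global dimension, and $\operatorname{CM}A$ has exactly $2^r$ non-free indecomposables up to isomorphism and shift. Here $r$ is the nullity over $\mathbb F_2$ of the bordered adjacency matrix of the commutation graph,
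$$\begin{pmatrix}0&0&1&1\\0&0&1&1\\1&1&0&1\\1&1&1&0\end{pmatrix}.$$
So $r=2$, and there are four such modules.

Put $t=uv+vu$. Then $A$ is a Clifford algebra over $R=k[z,t]$, free with basis $1,u,v,uv$. Let $\lambda$ take the coefficient of $uv$. The Gram matrix of $(a,b)\mapsto\lambda(ab)$ is block diagonal, with blocks
$$\begin{pmatrix}0&1\\1&t\end{pmatrix}\ \text{on }\{1,uv\},\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix}\ \text{on }\{u,v\}.$$
Both are invertible over $R$. The first is symmetric and the second is skew-symmetric. By (4), the Nakayama automorphism is therefore
$$\nu(u)=-u,\qquad\nu(v)=-v,\qquad\nu(z)=z.$$

For $l\in\{z\pm u,z\pm v\}$, put $X_l=A/lA$. If $l=z\pm u$, then $lA=Rl+Rlv$, so $X_l$ is $R$-free on $1,v$. The case $l=z\pm v$ is symmetric. So the $X_l$ are cyclic, non-free and lie in $\operatorname{CM}A$.

The degree one annihilator of the generator of $X_l$ is $kl$. Hence there is no nonzero map of degree at most $0$ from $X_l$ to $A$, or to $X_{l'}$ with $l'\ne l$. In particular, the $X_l$ are the four non-free indecomposables. It follows that
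$$X=A\oplus X_{z+u}(-1)\oplus X_{z-u}\oplus X_{z+v}\oplus X_{z-v}$$
is basic and $1$-cluster tilting, with $\operatorname{End}_A(X)_{<0}=0$. Condition (A4) holds by Section 4.

However, $X_\nu$ has the summand $X_{z-u}(-1)$, and $X$ does not. By Theorem 1(4), $\operatorname{End}_A(X)$ is neither ASF-regular nor AS-regular over its degree zero part. The gap is in [U, Proposition 3.5], whose proof overlooks the shifts of individual summands.

Passing to a submodule, as in the wording of [U, Theorem 1.1], does not always help. Give $u,v,z$ degree $2$, so that every module splits into an even and an odd part, and define $X$ by the same formula. Then (A) still holds, and the two parts of $X$ have $R$-ranks $10$ and $2$. Any basic cluster tilting submodule of $X$ has rank $12$, so its odd part has rank $2$. That part is a shift of a single $X_l$, so the submodule is not $\nu$-stable. The shifts in Theorem 2 are therefore necessary.

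## References

* [AIR] C. Amiot, O. Iyama, I. Reiten, *Stable categories of Cohen–Macaulay modules and cluster categories*, Amer. J. Math. 137 (2015); arXiv:1104.3658.
* [AZ] M. Artin, J. J. Zhang, *Noncommutative projective schemes*, Adv. Math. 109 (1994).
* [CLW] X. Chen, H. Li, Q. Wu, *Quotient Morita theory with applications*, arXiv:2609.39160.
* [HU] A. Higashitani, K. Ueyama, *Combinatorial study of stable categories of graded Cohen–Macaulay modules over skew quadric hypersurfaces*, Collect. Math. 73 (2022); arXiv:1910.10612.
* [HY] J.-W. He, Y. Ye, *Pre-resolutions of noncommutative isolated singularities*, arXiv:2005.11873.
* [I] O. Iyama, *Auslander correspondence*, Adv. Math. 210 (2007).
* [IKU] O. Iyama, Y. Kimura, K. Ueyama, *Cohen–Macaulay representations of Artin–Schelter Gorenstein algebras of dimension one*, arXiv:2404.05925.
* [LSW] H. Li, M. Shen, Q. Wu, *Noncommutative resolutions of AS-Gorenstein isolated singularities*, 2026.
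* [LW] G. Leuschke, R. Wiegand, *Cohen–Macaulay Representations*, Amer. Math. Soc., 2012.
* [MM] H. Minamoto, I. Mori, *The structure of AS-Gorenstein algebras*, Adv. Math. 226 (2011).
* [Mo] I. Mori, *Homological properties of balanced Cohen–Macaulay algebras*, Trans. Amer. Math. Soc. 355 (2003).
* [MU] I. Mori, K. Ueyama, *Stable categories of graded maximal Cohen–Macaulay modules over noncommutative quotient singularities*, Adv. Math. 297 (2016).
* [Mü] B. J. Müller, *The classification of algebras by dominant dimension*, Canad. J. Math. 20 (1968).
* [U] K. Ueyama, *Cluster tilting modules and noncommutative projective schemes*, arXiv:1604.02256. Statements and numbering refer to the arXiv text.
* [Y] A. Yekutieli, *Dualizing complexes over noncommutative graded algebras*, J. Algebra 153 (1992).
* [YZ] A. Yekutieli, J. J. Zhang, *Serre duality for noncommutative projective schemes*, Proc. Amer. Math. Soc. 125 (1997).
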